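\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cO{\mathcal{O}}
\def\wt{\widetilde}
\def\ind{\operatorname{ind}}
\def\Pic{\operatorname{Pic}}
\def\NS{\operatorname{NS}}
\def\End{\operatorname{End}}

\begin{document}

\title{The Coolidge-Nagata theorem for reducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koras and Palka, an irreducible complex plane curve of Euler characteristic at least $2$ can be contracted to a point by a Cremona transformation. We remove the assumption of irreducibility. All components of a reduced plane curve of Euler characteristic at least $2$ can be contracted simultaneously, unless the curve contains, up to Cremona equivalence, the equianharmonic cubic, one specific pair of nodal cubics or one specific rational sextic. All three exceptions occur. For Euler characteristic $1$ no finite list of exceptions exists.
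\end{abstract}

\maketitle

\section{Main result}

We work over $\C$ and write $e(\cdot)$ for the topological Euler characteristic. A reduced curve $\bar E\subset\PP^2$ is \emph{contractible} if some birational transformation of $\PP^2$ maps each of its components to a point. Two reduced curves are \emph{Cremona equivalent} if some birational transformation maps the components of one birationally onto those of the other. An irreducible curve is contractible if and only if it is Cremona equivalent to a line, cf.\ \cite{KM}.

An irreducible curve has $e(\bar E)\leq 2$, with equality exactly when it is rational and cuspidal. So the Coolidge-Nagata conjecture, proved by Koras and Palka \cite{P2,KP}, says that \emph{an irreducible plane curve with $e(\bar E)\geq 2$ is contractible}. We determine what happens for arbitrary reduced curves. Put $q=yz-x^2$ and consider
\begin{align*}
\Gamma_1&:\quad y^2z=x^3+z^3,\\
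\Gamma_2&:\quad (y^2z-x^3+3xz^2)^2=4z^6,\\
\Gamma_3&:\quad 3\bigl(q\,(y+6z)-3z^3\bigr)^2=64\,q^3 .
\end{align*}
These are, respectively, the smooth cubic with $j=0$, a union of two nodal cubics, and an irreducible rational sextic of torus type.

\begin{theorem}\label{thm:main}
Let $\bar E\subset\PP^2$ be a reduced curve with $r$ irreducible components and with $e(\bar E)\geq 2$. Then $\bar E$ is contractible, unless one of the following holds:
\begin{enumerate}[(1)]
\item $r=3$ and one component is Cremona equivalent to $\Gamma_1$;
\item $r=3$ and the union of two components is Cremona equivalent to $\Gamma_2$;
\item $r=2$ and one component is Cremona equivalent to $\Gamma_3$.
\end{enumerate}
Each of these cases occurs, and in none of them is $\bar E$ contractible.
\end{theorem}

The bound on $e(\bar E)$ is optimal for a statement of this kind. Indeed, the union of any smooth cubic with an inflectional tangent has $e=1$, which gives infinitely many Cremona classes of non-contractible components. We make no attempt to classify curves with $e(\bar E)\leq 1$.

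\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item A reduced plane curve with $e\geq 2$ and at least four components is contractible.
\item An irreducible curve in $\C^2$ with first Betti number at most $1$ is Cremona equivalent to a line.
\end{enumerate}
\end{corollary}

The theorem does not follow by applying \cite{KP} to each component. The components need not be cuspidal, or even rational, and a union of contractible curves, such as six general lines, need not be contractible. For $e(\bar E)\geq 3$ the components are known to be rational \cite{JS}. Numerical criteria of contractibility are due to Kumar and Murthy \cite{KM} for one component, and to Iitaka \cite{Ii} and Kojima and Takahashi \cite{KT} for two. See \cite{CC} for the general problem.

We quote the case $r=1$ from \cite{KP}. For $r\geq 2$ the argument runs as follows. Let $(X,D)$ be an snc-minimal completion of $\PP^2\setminus\bar E$ and let $E$ be the proper transform of $\bar E$ on a resolution separating the components. In Section \ref{sec:reduction} we reduce to the case when $K+E$ is pseudoeffective, and we find the three exceptions among curves supported on members of pencils of genus one. For all other curves we show in Section \ref{sec:bound} that $h^0(2K_X+D)\leq 1$. This is the key step. It uses, in place of the Bogomolov-Miyaoka-Yau inequality, an inequality which on rational surfaces is sharper for small Euler characteristic (Lemma \ref{lem:chern}). We apply it after deleting a branching component of $D$, a device used in another way in \cite[\S4]{KP}. In Section \ref{sec:mmp} we follow Palka \cite{P2,P3}: we run the minimal model program for $(X,\frac12D)$ and intersect the positive part of $2K_X+D$ with an adjoint divisor of $E$. The last configurations are excluded by passing to a K3 double cover.

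\tableofcontents

\section{Preliminaries}

\subsection{Surfaces and divisors}

The canonical divisor of the smooth projective surface under discussion is denoted by $K$ and its Picard rank by $\rho$. We write $L\geq 0$ if $L$ is linearly equivalent to an effective divisor. Let $B$ be a reduced divisor. It has $\#B$ components, and for a component $\Gamma$ we put $\beta_B(\Gamma)=\Gamma\cdot(B-\Gamma)$. We call $\Gamma$ \emph{branching} if $\beta_B(\Gamma)\geq3$. Tips, twigs and snc-minimality have the same meaning as in \cite[\S2]{KP}. A \emph{rod} is a connected component of $B$ which is a chain. A chain of smooth rational curves with self-intersections $-a_1,\ldots,-a_k$ is denoted by $[a_1,\ldots,a_k]$. An effective divisor is big if and only if its support is not negative semidefinite.

Let $T=T_1+\ldots+T_k$ be such a chain with all $a_i\geq2$ and with discriminant $d(T)$. Twigs are ordered so that $T_1$ is the tip. Put $\ind T=d(T-T_1)/d(T)$. Then $\ind T\geq 1/d(T)$, with equality only for $k=1$. Let $T^\vee$ be the $\Q$-divisor supported on $T$ with $T^\vee\cdot T_1=-1$ and $T^\vee\cdot T_j=0$ for $j>1$. Its coefficients lie in $(0,1)$, the last one is $1/d(T)$, and
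\begin{equation}\label{eq:bark}
(T^\vee)^2=-\ind T,\qquad K\cdot T^\vee=1-\ind T-1/d(T).
\end{equation}

We collect some known results.

\begin{lemma}\label{lem:known}
\begin{enumerate}[(i)]
\item Let $G$ be an effective $\Q$-divisor with negative definite support, and assume that $L\cdot\Gamma\leq0$ for every component $\Gamma$ of $G$. If $L+G$ is pseudoeffective or big, then so is $L$.
\item Let $(X,D)$ be an snc-minimal completion of a smooth affine surface $U$, with $K+D$ big. Then $e(U)\geq1$. If $e(U)=1$ then $U$ contains no closed curve isomorphic to $\C$, and $\chi(2K+D)=h^0(2K+D)$.
\item Let $B$ be an snc-divisor and $N\subset\Omega^1(\log B)$ an invertible subsheaf. Then $N$ is not big. If $mN-F\geq0$ for some $m>0$ and a fiber $F$ of a fibration $\varphi$ onto $\PP^1$, then $N$ is generically spanned by $d\varphi$.
\item Let $U\to\Sigma$ be a surjective morphism from a smooth affine surface to a smooth curve, with irreducible general fiber $F$. Then
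$$e(U)=e(\Sigma)e(F)+\sum_{t\in\Sigma}(e(F_t)-e(F)),$$
and all terms of the sum are non-negative. If $e(F_t)=e(F)<0$ then $F_t$ is smooth, reduced and diffeomorphic to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The negative part of the Zariski decomposition of $L+G$ contains $G$.

(ii) The first assertion follows from the logarithmic Bogomolov-Miyaoka-Yau inequality, see \cite[\S2]{P1}. Applied to the complement of a curve isomorphic to $\C$, it gives the second. By \cite[6.20]{Fu} the negative part of $K+D$ is then the sum of the $T^\vee$ over the maximal twigs $T$ of $D$. So the Kawamata-Viehweg theorem gives the third.

(iii) This is the Bogomolov-Sommese theorem \cite[6.9]{EV}. For the last statement, take two sections of $mN$ with ratio $\varphi$. On a suitable cover their $m$-th roots are logarithmic $1$-forms, hence closed, so they are proportional to $d\varphi$.

(iv) This is the theorem of Suzuki and Zaidenberg \cite{Su,Za}.
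\end{proof}

\subsection{Elliptic fibrations}\label{ssec:elliptic}

We need the following facts on relatively minimal rational surfaces with a genus one fibration, see \cite[Ch.\ V]{CD}. There is at most one multiple fiber. It is of type $mI_k$, $k\geq 0$, and $K\equiv-\frac1mF$, where $m=1$ if there is no multiple fiber. The Jacobian surface is rational and has fibers of the same types. Its Tate-Shafarevich group vanishes. In particular, a surface with a fiber $2I_0$ over a point $t$ is determined by its Jacobian and a point of order $2$ on the fiber of the Jacobian over $t$. We do not count $mI_0$ as a singular fiber.

The surface is \emph{extremal} if the components of fibers span a subspace of corank one in $\NS_\Q$. By \cite{MP}, the extremal Jacobian surfaces with at most three singular fibers are as follows. The subscript is the order of the Mordell-Weil group.
\begin{equation}\label{eq:table}
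\begin{gathered}
(II^*,II)_1,\quad (III^*,III)_2,\quad (IV^*,IV)_3,\quad (I_0^*,I_0^*)_4,\quad (II^*,I_1,I_1)_1,\\
(III^*,I_2,I_1)_2,\quad (IV^*,I_3,I_1)_3,\quad (I_4^*,I_1,I_1)_2,\quad (I_1^*,I_4,I_1)_4,\quad (I_2^*,I_2,I_2)_4 .
\end{gathered}
\end{equation}
The surfaces $(II^*,II)$, $(IV^*,IV)$ and $(II^*,I_1,I_1)$ are unique. They are given by $y^2=x^3+t$, $y^2=x^3+t^2$ and $y^2=x^3-3x+t$, respectively.

\subsection{Criteria of contractibility}

Let $\bar E=\bar E_1+\ldots+\bar E_r$ be a reduced plane curve. Fix a log resolution $\wt X\to\PP^2$ on which the proper transforms $E_i$ are disjoint and have $E_i^2\leq-2$, and put $E=\sum E_i$. Pseudoeffectivity of $K+E$ does not depend on this choice and is a Cremona invariant. Pushing forward to $\PP^2$ shows that it fails for contractible curves. Let $\sigma\colon\wt X\to Y$ be a birational morphism onto a smooth surface and let $G\leq E$. If $\sigma$ contracts no component of $G$ and $\sigma_*G$ has at most double points, then
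\begin{equation}\label{eq:double}
2K+G-\sigma^*(2K_Y+\sigma_*G)\quad\text{is effective and exceptional.}
\end{equation}

\begin{lemma}\label{lem:ruling}
If some blowup of $\wt X$ has a $\PP^1$-fibration whose fiber meets the proper transform of $\bar E$ at most once, then $\bar E$ is contractible. This is the case if $\PP^2\setminus\bar E$ has a $\C$- or a $\C^*$-fibration.
\end{lemma}

\begin{proof}
Write the function field as $\C(x,y)$. We choose for $x$ a coordinate on the base such that the vertical $E_i$ lie over finite values $a_j$. We choose $y$ with a pole along the horizontal $E_i$, if there is one. After dividing $y$ by a high power of $\prod(x-a_j)$, it has a pole along every $E_i$. On the other hand, $x$ has a pole along none of them. So in the projective plane with affine coordinates $x,y$ every $E_i$ is mapped to a point at infinity.

For the last statement note that a pencil of plane curves has a base point. So one of the at most two punctures of a general fiber lies on an exceptional curve.
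\end{proof}

Let $G\leq E$ be a sum of rational components. Contract $G$ to quotient singularities and run the minimal model program on the resulting surface. Let $\bar Y$ be the outcome, and let $Y$ be its minimal resolution, with exceptional divisor $R$. Then $\wt X$ dominates $Y$. The curves contracted by the program have positive discrepancy over $\bar Y$, so they do not appear on $Y$. Hence $R$ is the direct image of $G$. By \ref{lem:known}(i), $K_{\bar Y}$ is nef if and only if $K+G$ is pseudoeffective.

\begin{lemma}\label{lem:five}
If $r\leq5$, all $E_i$ are rational and $K+E$ is not pseudoeffective, then $\bar E$ is contractible.
\end{lemma}

\begin{proof}
Take $G=E$. If $\bar Y$ is a Mori fiber space over a curve, we use \ref{lem:ruling}. Otherwise $\rho(Y)=\#R+1\leq6$. We may assume that $Y\neq\PP^2$, and it suffices to find a $\PP^1$-fibration of $Y$ whose fiber meets $R$ at most once.

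Take any $\PP^1$-fibration, with fiber $f$, and a section $s$ of minimal self-intersection $-n$. Contract $Y$ onto $\mathbb F_n$ without touching $s$. Let $e_1,\ldots,e_k$, $k\leq 4$, be the total exceptional classes. We may assume that $R$ has a horizontal component $\Gamma\neq s$. Then $k\geq1$ and $n\geq1$. Write
$$\Gamma\equiv a(s+nf)+bf-\textstyle\sum m_ie_i,\qquad a\geq1,\quad b\geq0,\quad 0\leq m_i\leq a.$$
The inequality $K\cdot\Gamma\geq0$ reads $\sum m_i\geq(n+2)a+2b$, so $n\leq2$. If $n=1$ then $\Gamma$ is not a section. So it meets the effective class $s+2f-\sum e_i$ non-negatively, that is $\sum m_i\leq 2a+b$, which is false.

Thus $n=2$, $k=4$ and $\Gamma\equiv a(s+2f-\sum e_i)$. Adjunction gives $a=1$. All four centers lie on the section $\Gamma$, so the singular fibers are chains $[1,2,\ldots,2,1]$. Since $R$ has three vertical components, there is a fiber $L+T_1+T_2+T_3+L'=[1,2,2,2,1]$, with $L$ meeting $s$ and $L'$ meeting $\Gamma$. Now $s+2L+T_1$ is a fiber of another $\PP^1$-fibration, and it meets $R$ once.
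\end{proof}

The next lemma extends the Riemann-Roch argument known for $\#G\leq2$, cf.\ \cite{KM,Ii}.

\begin{lemma}\label{lem:four}
Let $G\leq E$ be a sum of at most four rational components with $K+G$ pseudoeffective. Then $2K+G$ is pseudoeffective. If $\#G\leq2$ then $2K+G\geq0$.
\end{lemma}

\begin{proof}
The pullback $P=K+\sum a_\Gamma\Gamma$ of $K_{\bar Y}$ to $Y$ is nef. Let $R'\leq R$ consist of the components with $a_\Gamma>0$. It is a union of connected components of $R$. We have $h^2(2K+R')=0$ and
$$\chi(2K+R')=1+P^2-\sum_T s(T),\qquad s(T)=1+\sum_{\Gamma\leq T}(\beta_T(\Gamma)-2)a_\Gamma,$$
where $T$ runs over the connected components of $R'$. If $\sum s(T)<1$ then $2K+R'\geq0$, and $2K+G\geq0$ by \eqref{eq:double}.

The numbers $a_\Gamma$ increase with the weights, so $s(T)$ is easily bounded. We have $s([w])=\frac4w-1$ and $s([2,3])=\frac25$. For the other chains of length two $s\leq\frac17$, and for length three $s\leq s([2,3,2])=\frac12$. For $\#T=4$ we have $s<1$; for a fork this holds because the coefficient of each tip is at least half that of the center. So $\sum s(T)\geq1$ only if $R'$ is one of
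$$3\cdot[3],\qquad 4\cdot[3],\qquad 3\cdot[3]+[4],\qquad 2\cdot[3]+[2,3].$$
In these cases $\#G\geq3$ and all $a_\Gamma\leq\frac12$, so \eqref{eq:double} shows that $2K+G$ is pseudoeffective.
\end{proof}

\subsection{An inequality for rational log surfaces}

\begin{lemma}\label{lem:chern}
Let $B$ be an snc-divisor on a smooth rational projective surface $X$, with $K+B$ big, and put $\Omega=\Omega^1(\log B)$. Assume that $2N-B\not\geq0$ for every invertible subsheaf $N\subset\Omega$; by \ref{lem:known}(iii) this holds if $B$ is big. Then
$$4e(X\setminus B)-(K+B)^2\geq2.$$
In case of equality $\Omega=N_1\oplus N_2$ for line bundles with $K\cdot N_1=K\cdot N_2$.
\end{lemma}

\begin{proof}
Let $\End_0\Omega$ be the bundle of traceless endomorphisms. By Riemann-Roch,
$$\chi(\End_0\Omega)=3-4e(X\setminus B)+(K+B)^2.$$
Let $\phi\colon\Omega\to\Omega\otimes L$ be a nonzero traceless map with zero determinant. It is nilpotent. If $N$ is its kernel, it induces a nonzero map $\Omega/N\to N\otimes L$. Hence $2N+L-(K+B)\geq0$.

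For $L=K$ the determinant lies in $H^0(2K)=0$, so any nonzero $\phi$ would give $2N-B\geq0$. Thus $h^2(\End_0\Omega)=0$ by duality. For $L=0$ a nilpotent $\phi$ would make $N$ big. So the determinant is an anisotropic quadratic form on $H^0(\End_0\Omega)$, and $h^0(\End_0\Omega)\leq1$. This proves the inequality.

In case of equality $h^0=1$ and $h^1=0$. The eigenspaces of a nonzero section split $\Omega$ as $N_1\oplus N_2$. Then $\chi(N_1-N_2)=\chi(N_2-N_1)=0$, which gives $K\cdot(N_1-N_2)=0$.
\end{proof}

\section{Reductions and the exceptional curves}\label{sec:reduction}

\begin{example}\label{ex}
The curves
$$\Gamma_1\cup\{y^2z=x^3\}\cup\{z=0\},\qquad \Gamma_2\cup\{z=0\},\qquad \Gamma_3\cup\{q=0\}$$
have $e=2$. In each of them the components meet only at $o=[0:1:0]$. For the first two the assertion is now clear.

For the third, note that the affine quadric $q=1$ is an \'etale double cover of $\PP^2\setminus\{q=0\}$. Put $\alpha=1/\sqrt3$. The preimage of $\Gamma_3\setminus\{o\}$ consists of the two curves $y+6z-3z^3=\pm8\alpha$, which are exchanged by the covering involution. Eliminating $y$ from the first we get
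$$x^2=3z^4-6z^2+8\alpha z-1=3(z-\alpha)^3(z+3\alpha).$$
This curve has one ordinary cusp and its normalization is $\C^*$. So $\Gamma_3$ is irreducible and rational, and $e(\Gamma_3\setminus\{o\})=0$.

The sextics $\Gamma_2$ and $\Gamma_3$ have only double points, including $o$, so $2K+E\geq0$ for them by \eqref{eq:double}. The cubic $\Gamma_1$ is not rational. Hence no curve as in \ref{thm:main}(1)--(3) is contractible.
\end{example}

From now on $e(\bar E)\geq2$ and $r\geq2$. Put $U=\PP^2\setminus\bar E$. Then $e(U)\leq1$, and the group of units of $U$ modulo constants has rank $r-1$.

\begin{lemma}\label{lem:smooth}
Assume that $U$ has a smooth fibration over $\PP^1\setminus\{0,1,\infty\}$ whose fibers are once-punctured curves of genus one. Then $r=3$, and the associated elliptic surface is $(II^*,II)$, $(IV^*,IV)$, $(II^*,I_1,I_1)$ or $(IV^*,I_3,I_1)$.
\end{lemma}

\begin{proof}
The surface $U$ is the complement of a section and three fibers in a relatively minimal rational elliptic surface, and all singular fibers are among these three. So the units have rank $2$, the canonical class of $U$ is trivial, and $\Pic U$ is the Mordell-Weil group. But $\Pic U$ is generated by the class $\ell$ of a line, and $3\ell=-K_U=0$. So the Mordell-Weil group has order $1$ or $3$, and we use \eqref{eq:table}.
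\end{proof}

\begin{proposition}\label{prop:nonrational}
If $\bar E$ has a non-rational component then \ref{thm:main}(1) holds.
\end{proposition}

\begin{proof}
We use mixed Hodge theory \cite{De}. The space $H^1(U,\Q)$ is spanned by the classes of units, has dimension $r-1$ and is pure of weight $2$. Since $e(U)\leq1$, we have $b_2(U)\leq r-1$. A non-rational component contributes at least $2$ to the weight $3$ part of $H^2(U)$. So the image of the cup product, which is pure of weight $4$, has dimension at most $r-3$. In particular $r\geq3$, and there are multiplicatively independent units $u,v$ whose classes have zero product. Logarithmic forms inject into cohomology, so $du\wedge dv=0$.

Hence $u$ and $v$ factor through a surjection $U\to\Sigma$ with irreducible general fiber $F$ and with $e(\Sigma)\leq-1$. Since $\bar E$ is not contractible, $e(F)\leq-1$ by \ref{lem:ruling}. By \ref{lem:known}(iv), $e(\Sigma)=e(F)=-1$ and all fibers are smooth, reduced and diffeomorphic to $F$.

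Suppose $F$ is rational. Then the vertical $E_i$ are rational. A horizontal $E_i$ has degree at most $2$ over the base, because the pencil has a base point. It is branched over at most three points, so it is rational too; a contradiction. Thus \ref{lem:smooth} applies, and the non-rational component is a smooth fiber among the three removed ones. So there are two singular fibers and $j=0$. Contracting the elliptic surface onto $\PP^2$ maps this component onto a smooth cubic with $j=0$.
\end{proof}

Assume from now on that all $E_i$ are rational. Let $\pi\colon(X_0,D_0)\to(\PP^2,\bar E)$ be the minimal log resolution, and let $(X_0,D_0)\to(X,D)$ be a contraction onto an snc-minimal completion of $U$. On any model dominated by $\wt X$, the image of $E_i$ is a curve or a point, called the \emph{center} of $E_i$. If it is a curve, we call it a \emph{plane component}. Put
$$p=h^0(2K_X+D).$$
This number is the same for all snc-completions of $U$. The components of $D$ span $\NS_\Q(X)$, and $\#D=\rho+r-1$. If $K+D$ is big then $e(U)=1$ by \ref{lem:known}(ii), so $p_a(D)=b_1(D)=r-1$. Riemann-Roch then gives
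\begin{equation}\label{eq:numbers}
K\cdot(K+D)=p-r+1,\qquad 4e(U)-(K+D)^2=7-p-r.
\end{equation}

\begin{proposition}\label{prop:notpsef}
If $K+E$ is not pseudoeffective then $\bar E$ is contractible.
\end{proposition}

\begin{proof}
If $\kappa(K+D)$ is $-\infty$ or $1$, then $U$ has a $\C$- or a $\C^*$-fibration \cite[III.1.3.2, III.1.7.1]{Mi}, and we use \ref{lem:ruling}. If $\kappa(K+D)=0$, then the quasi-Albanese map of $U$ is dominant \cite{Ka}, so $r\leq3$. If $K+D$ is big, then $r\leq5$ by \eqref{eq:numbers} and \ref{lem:chern}. In the last two cases we use \ref{lem:five}.
\end{proof}

For the rest of the paper we therefore assume that
\begin{equation}\label{eq:standing}
e(\bar E)\geq2,\quad r\geq2,\quad\text{all $E_i$ are rational},\quad K+E\text{ is pseudoeffective}.
\end{equation}
By \ref{lem:known}(i), $K+aE$ is pseudoeffective for some $a<1$. Since $D$ is big, so is $K+D$. In particular $e(U)=1$.

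\begin{definition}
We call $\bar E$ \emph{special} if there is a pencil of plane curves such that its general member is irreducible of geometric genus one, exactly one exceptional curve of its resolution is horizontal, and every $\bar E_i$ is the support of a member.
\end{definition}

\begin{proposition}\label{prop:special}
If $\bar E$ is special then \ref{thm:main}(2) or \ref{thm:main}(3) holds. In the second case the pencil has a double member.
\end{proposition}

\begin{proof}
Let $h$ be the degree of the horizontal exceptional curve over the base. The pencil fibers $U$ over $\PP^1$ minus $r$ points, and a general fiber has Euler characteristic $-h$. By \ref{lem:known}(iv), $(r-2)h\leq1$. So $r\leq3$, and $K+\frac12E$ is pseudoeffective by \ref{lem:four}.

The relatively minimal model of the fibration is extremal, because the boundary spans $\NS_\Q$. On this model $K+\frac12E$ becomes $-\frac1mF+\frac12\sum E_i$, where the $E_i$ lie in distinct fibers or are contracted. Proper parts of fibers do not affect pseudoeffectivity, by \ref{lem:known}(i). Hence:
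\begin{enumerate}
\item[$(*)$] some $E_i$ is an irreducible, singular, non-multiple fiber; if $m=1$, there are two such $E_i$.
\end{enumerate}

If $r=3$ then $h=m=1$ and \ref{lem:smooth} applies. By $(*)$ the surface is $y^2=x^3-3x+t$, and two of the $E_i$ are its fibers $t=\pm2$. This is case (2).

Let $r=2$, with $E_1\subset F_0$ as in $(*)$ and $E_2\subset F_\infty$. By \ref{lem:known}(iv), one fiber $F_1$ has $e(F_1\cap U)=1-h$, and all other fibers over $\C^*$ are smooth and not multiple. Let $m_1$ be the multiplicity of $F_1$. The boundary is connected, so each connected component of $F_1\setminus U$ meets the horizontal curve. There are thus at most $h/m_1$ of them, and the exact sequence of the pair $(F_1,F_1\setminus U)$ gives
$$1-h=e(F_1\cap U)\geq2-h/m_1-b_1(F_1).$$
So either $m_1=1$ and $F_1$ is of type $I_k$, $k\geq0$, or $F_1$ is of type $2I_0$. In both cases \eqref{eq:table} shows that $F_\infty$ is additive and reducible. By $(*)$ there is a multiple fiber, so $F_1$ is of type $2I_0$. Then $F_0$ and $F_\infty$ are of types $II$ and $II^*$.

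The Jacobian is $y^2=x^3+t$. Its automorphisms act transitively on the points of order two of smooth fibers. By \S\ref{ssec:elliptic} the surface, and hence the Cremona class of $\bar E_1$, is unique. It remains to identify this class.

Consider the pencil spanned by $\Gamma_3$ and $q^3$. As in Example \ref{ex}, its members lift to the genus one curves $x^2=3z^4-6z^2+gz-1$, where $\pm g$ give the same member. The quartic has vanishing invariant of degree two, so these curves have $j=0$. They are singular only for $g=\pm8\alpha$. The member $g=0$ is twice a curve of genus one, the quotient of a smooth such curve by the translation $(x,z)\mapsto(-x,-z)$. So the relatively minimal model has a fiber $2I_0$ and at most two singular fibers, one of which is $\Gamma_3$ and has type $II$. The other one has Euler characteristic $10$, and $j=0$, so it has type $II^*$. Hence $\bar E_1$ is Cremona equivalent to $\Gamma_3$.
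\end{proof}

Our task is now to show that \eqref{eq:standing} forces $\bar E$ to be special. We recognize special curves as follows.

\begin{lemma}\label{lem:pencil}
Let $(V,B)$ be a smooth completion of $U$ dominated by $\wt X$, where $B$ need not be snc. Let $C$ be a non-plane component of $B$ such that $B-C$ is negative semidefinite. Then $V$ has a fibration of genus $g\geq1$ for which $C$ is the only horizontal component of $B$, and exactly $r$ fibers lie in $B$. If $g=1$ then $\bar E$ is special.
\end{lemma}

\begin{proof}
The divisors of zeros and of poles of a non-constant unit are nef, and one of them is supported on $B-C$. It is therefore orthogonal to all components of $B-C$. So the unit is a morphism, and $B-C$ is vertical for its Stein factorization. The curve $C$ is horizontal because $B$ is big. By the same argument all units come from the base, so exactly $r$ fibers lie in $B$. They give $r$ members of the pencil supported on $\bar E$, so each is supported on one $\bar E_i$. Finally $K\cdot F\geq0$, since $E$ is vertical and $K+E$ is pseudoeffective.
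\end{proof}

If $r\leq4$ then by \ref{lem:four} we can fix a minimal divisor $E'\leq E$ such that $2K+E'$ is pseudoeffective. Minimality, \eqref{eq:double} and \ref{lem:four} give the following.

\begin{lemma}\label{lem:minimal}
Let $\wt X\to V$ be a birational morphism onto a smooth surface on which the image of $E$ has at most double points. Then no component of $E'$ is contracted. Denoting the image again by $E'$, the divisor $2K_V+G$ is pseudoeffective for $G=E'$ and for no smaller $G$. If $\#E'\leq2$ then $p\geq1$, and $2K_V+E'$ is equivalent to an effective divisor having no component in common with $E'$.
\end{lemma}

\section{Bounding $h^0(2K+D)$}\label{sec:bound}

\begin{proposition}\label{prop:bound}
Assume \eqref{eq:standing}. If $\bar E$ is not special, then either $p=0$ and $r\leq4$, or $p=1$ and $r=2$.
\end{proposition}

\begin{proof}
Suppose $\bar E$ is nodal of degree $d$. Then $e(\bar E)=r+1-\binom{d-1}2$, so $r\leq d\leq4$, which contradicts \ref{lem:four}. Hence $D_0$ contains a branching $\pi$-exceptional $(-1)$-curve. Such a curve cannot be contracted by a morphism of snc-completions, so its image $C\leq D$ is a curve with $C^2\geq-1$. It is branching in $D$. Indeed, either it is untouched, or it is nef and then $\beta_D(C)-2=(K+D)\cdot C>0$. Put $D'=D-C$ and $\Omega=\Omega^1(\log D')$.

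\begin{claim}
The pair $(X,D')$ satisfies the assumptions of \ref{lem:chern}.
\end{claim}

\begin{proof}
Recall that $K+aE$ is pseudoeffective for some $a<1$. So if $D'$ is big, then $K+D'$ is big and we are done. Otherwise we have the fibration of \ref{lem:pencil}, with fiber $F$ of genus $g\geq2$. By \ref{lem:known}(iv), $r=2$. Let $t$ be a coordinate on the base with $F_0,F_\infty\subset D'$. The divisor $K+D'$ is the sum of a positive multiple of $F$ and a pseudoeffective divisor of positive degree on $F$, so it is big.

Suppose $2N\sim D'+G$ with $G$ effective and $N\subset\Omega$ saturated. By \ref{lem:known}(iii), $G$ is vertical and $N$ is equivalent to the divisor of zeros $R$ of the section $dt/t$ of $\Omega$. So
$$2R-D'-G=\textstyle\sum k_tF_t,\qquad k_t\in\mathbb Z,\quad \sum k_t=0.$$
The divisor $R$ has no component in $F_0$ or $F_\infty$, so $k_0,k_\infty\leq-1$. Any other fiber has a component meeting $U$. If its multiplicity is $\mu$, then its coefficient in $R$ is $\mu-1$. So $k_t\leq1$, and $k_t=1$ only if $F_t\cap U$ is non-reduced. By \ref{lem:known}(iv) there is at most one such fiber; a contradiction.
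\end{proof}

By \eqref{eq:numbers} and \ref{lem:chern},
$$2\leq 4e(X\setminus D')-(K+D')^2=7-p-r-2(\beta_D(C)-2)-C^2\leq6-p-r.$$
So $p+r\leq4$, and it remains to exclude $(p,r)=(1,3)$ and $(2,2)$. In these cases equality holds. Thus $C^2=-1$, $\beta_D(C)=3$ and $\Omega=N_1\oplus N_2$, where
$$N_1\cdot N_2=e(X\setminus D')=0,\qquad N_1^2+N_2^2=-2,\qquad K\cdot N_1=K\cdot N_2=3-r.$$
The sum $N_1+N_2$ is big and the $N_i$ are not. So no $-N_i$ is pseudoeffective. If $N_i^2\geq0$, then $N_i$ is pseudoeffective and not big, hence nef with $N_i^2=0$. It is then orthogonal to the big divisor $N_1+N_2$, so $N_i\equiv0$, which is impossible. Therefore $N_1^2=N_2^2=-1$. By parity $r=2$ and $K\cdot N_i=1$. We obtain
$$D'\cdot N_i=-2,\qquad \chi(N_i)=0,\qquad \chi(-N_i)=1.$$
The last equality gives $K+N_i\geq0$, and so $3K+D'\geq0$.

A non-branching component $\Gamma$ of $D'$ has $\Gamma^2<0$, because $K+D'$ is big. If $\Gamma^2=-1$ then $\Gamma$ does not meet $C$, since otherwise $C+\Gamma$ would be nef and negative on $3K+D'$. By snc-minimality of $D$, such a $\Gamma$ meets a single component twice. In particular, twigs and rods of $D'$ have all weights at least $2$.

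For a component $\Gamma$ of $D'$ we have the residue sequence
$$0\to\cO_\Gamma(\beta_{D'}(\Gamma)-2)\to(N_1\oplus N_2)|_\Gamma\to\cO_\Gamma\to0.$$
If $\Gamma$ is non-branching, then both $N_i\cdot\Gamma\leq0$. If $\Gamma$ is branching, then one $N_i$ has degree $\beta_{D'}(\Gamma)-2$ and zero residue along $\Gamma$, and the other has degree $0$. We then say that $\Gamma$ is \emph{of type $i$}. A maximal twig has the type of the branching component it meets.

\begin{claim}\label{cl:residue}
Let $T\leq D'$ be connected and negative definite. Assume that $N_i|_T$ is torsion and that $N_i$ has zero residue along the components of $D'-T$ meeting $T$. Then $N_i$ has zero residue along $T$.
\end{claim}

\begin{proof}
A section of $\Omega|_\Gamma$ has a constant residue $a$ along $\Gamma$. At the points where $\Gamma$ meets other components of $D'$ it has residues $a_k$ along these components. They satisfy the Camacho-Sad relation $a\Gamma^2+\sum a_k=0$.

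A trivialization of a power of $N_i|_T$ gives generators of $N_i$ on the components of $T$, compatible up to roots of unity. Let $a_\Gamma$ be their residues. By the relation above, $\sum|a_\Gamma|\Gamma$ meets every component of $T$ non-negatively. Hence it is zero.
\end{proof}

A summand of degree $0$ on a tip has nonzero residue there. So by Claim \ref{cl:residue}, $N_i$ is not trivial on any rod or on any maximal twig of type $i$. Let $\mathcal T_i$ be the set of these chains. On each $T\in\mathcal T_i$ the bundle $N_i$ has degree $-1$ on one end, which we take as the first component, and degree $0$ on the other components. Put
$$P_i=N_i-\sum_{T\in\mathcal T_i}T^\vee,$$
and let $D_i$ be $D'$ minus its branching components of type $i$. Then $P_i$ is orthogonal to all components of $D_i$. The equality $D'\cdot N_i=-2$ reads
\begin{equation}\label{eq:count}
\#\mathcal T_i=2+\sum_{\Gamma\leq D'-D_i}(\beta_{D'}(\Gamma)-2).
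\end{equation}

\begin{claim}\label{cl:Pi}
Assume $h^0(N_i)=0$. Then $P_i$ is a nonzero nef class in the span of $D_i$, $P_i^2=0$, and $\#\mathcal T_i\leq3$. If $\#\mathcal T_i=3$, then $K\cdot P_i=0$, all $T\in\mathcal T_i$ are irreducible, and $\sum_{T\in\mathcal T_i}1/d(T)=1$.
\end{claim}

\begin{proof}
We use Bott's partial connection, as in \cite{Be}. The sheaf $N_i$ is a subbundle of $\Omega_i=\Omega^1(\log D_i)$. For a local generator $\omega$ of $N_i$ write $d\omega=\theta\wedge\omega$ with $\theta\in\Omega_i/N_i$. Replacing $\omega$ by $g\omega$ adds $dg/g$ to $\theta$. So the image of $c_1(N_i)$ in $H^1(\Omega_i)$ comes from $H^1(N_i)$. The latter space is zero, since $\chi(N_i)=0$ and $h^2(N_i)\leq h^2(\Omega)=0$. Hence $N_i$, and so $P_i$, lies in the span of $D_i$. It follows that $P_i^2=0$.

Thus $P_i$ or $-P_i$ is pseudoeffective. In the second case $N_{3-i}+\sum T^\vee=K+D'-P_i$ is big, so $N_{3-i}$ is big by \ref{lem:known}(i), which is false. So $P_i$ is nonzero, pseudoeffective and not big. As $P_i^2=0$, it is nef.

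By \eqref{eq:bark}, $\sum\ind T=P_i^2-N_i^2=1$. Since $K+N_i\geq0$ and $N_i\cdot P_i=0$, we get
$$0\leq K\cdot P_i=2-\#\mathcal T_i+\sum1/d(T)\leq 2-\#\mathcal T_i+\sum\ind T=3-\#\mathcal T_i.$$
The remaining assertions follow.
\end{proof}

Suppose $h^0(\Omega)\neq0$. Then $H^0(\Omega)$ is spanned by $du/u$, where $u$ is a unit whose divisor is supported on $D'$. Say $du/u\in H^0(N_1)$ and $h^0(N_2)=0$. By Claim \ref{cl:Pi} and \eqref{eq:count}, $D'-D_2$ has at most one component. So $P_2$ is orthogonal to the divisor of zeros or of poles of $u$. By the Hodge index theorem, $u$ is a morphism and $P_2$ is proportional to its fiber. Since $du/u$ vanishes only along vertical curves, $P_2\cdot N_1=0$. Then $P_2\cdot(K+D')=0$; a contradiction.

Thus $h^0(\Omega)=0$, and the components of $D'$ form a basis of $\NS_\Q(X)$. Since $P_i\neq0$, there is for each $i$ exactly one branching component $\Sigma_i$ of type $i$. It has $\beta_{D'}(\Sigma_i)=3$, and $\#\mathcal T_i=3$. The positive part of $K+D'$ is $P=P_1+P_2$, and $K\cdot P=0$.

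No connected component of $D'$ is a cycle. Indeed, such a component is orthogonal to $P$, hence negative definite. Then both $N_i$ are $\Q$-linearly equivalent to divisors disjoint from it. By Claim \ref{cl:residue} both have zero residue along it, which is absurd. Also, $D'$ has at most two rods, because $C$ meets every connected component of $D'$.

The class $P_2$ is supported on the degenerate connected components of $D_2=D'-\Sigma_2$, and $P_2\cdot\Sigma_2\neq0$. The connected components of $D_2$ not containing $\Sigma_1$ are negative definite chains. So $P_2$ is supported on the connected component $\Phi$ containing $\Sigma_1$, and $\Phi$ meets $\Sigma_2$. Consequently, for some $k\in\{1,2\}$, the divisor $D'$ has $k$ rods, each $\Sigma_i$ carries $3-k$ twigs, and $\Sigma_1$, $\Sigma_2$ are joined by $k$ possibly empty chains.

The star $\Phi$ has three arms, with discriminants $d_1,d_2,d_3$. The equality $(K+\Phi)\cdot P_2=0$ gives $\sum1/d_j=1$. So $d_j\in\{2,3,4,6\}$, and each arm is irreducible or consists of $(-2)$-curves. Since $\Phi$ is degenerate, either $\Sigma_1^2=-1$ and all arms are irreducible, or $\Phi$ consists of $(-2)$-curves. The same holds for the star at $\Sigma_2$.

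If both stars are of the first kind, then $\rho=\#D'=8$, so $K^2=2$. This contradicts the Hodge index theorem, because $K\cdot P_1=P_1^2=0$.

So one star consists of $(-2)$-curves. Its twigs are irreducible, so $k=2$ and both joining chains have length at least two. Then the other star is of the same kind. Hence $D'=\Theta+R_1+R_2$, where $\Theta$ is connected and consists of $(-2)$-curves, and the $R_j$ are irreducible rods with $1/d(R_1)+1/d(R_2)=\frac12$.

Any two components of $D$ meet at most once. By \ref{lem:minimal}, $(2K+E')\cdot\Gamma\geq0$ for $\Gamma\leq E'$, so $E'\leq R_1+R_2$. The divisor $\Theta$ is not negative definite, so it contains the center of some $E_i$. As $r=2$, we get, say, $E'=R_1$. Then $(2K+E')\cdot C=-1$, so $C$ is a fixed component of $|2K+E'|$. But $P\cdot(2K+E')=0$, whereas
$$P\cdot C\geq2-2/d(R_1)-2/d(R_2)-\tfrac12>0;$$
a contradiction.
\end{proof}

\section{The log MMP for $(X,\frac12D)$}\label{sec:mmp}

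Suppose that \eqref{eq:standing} holds and $\bar E$ is not special. By \ref{prop:bound} we have $r\leq4$, so $E'$ is defined and $2K+D$ is pseudoeffective. The next lemma is a version of the construction in \cite[\S3]{P3}.

For a connected reduced divisor $B$ let $\Delta$ be the sum of its maximal $(-2)$-twigs $T$. Put
$$M=2K+B,\qquad N=M-\textstyle\sum T^\vee.$$
For a component $\Gamma$ of $B-\Delta$ let $t_\Gamma=\Gamma\cdot\Delta$ be the number of these twigs which it \emph{carries}.

\begin{lemma}\label{lem:mmp}
There is a birational morphism $X\to Y$ onto a smooth surface such that, for the direct image $B$ of $D$:
\begin{enumerate}[(i)]
\item $B$ has at most double points;
\item $Y\setminus B$ is obtained from $U$ by removing closed curves isomorphic to $\C^*$;
\item $\chi(M)=h^0(M)=p$;
\item $N$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(X,D)$ satisfies (i)--(iii). Assume that $(Y,B)$ satisfies (i)--(iii) and that $N\cdot\Gamma<0$ for some curve $\Gamma$. Then $\Gamma\not\leq\Delta$, and $\Gamma+\Delta$ lies in the negative part of $M$, so it is negative definite. In particular $B\neq\Gamma+\Delta$, and $\Gamma\cdot\Delta\leq1$ if $\Gamma$ is a $(-1)$-curve.

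If $\Gamma\not\leq B$, then $\Gamma$ is a $(-1)$-curve with $\Gamma\cdot(B-\Delta)\leq1$. Since $U$ contains no complete curves and no affine lines, $\Gamma\cdot B=2$ and $\Gamma\cap U\cong\C^*$. We contract $\Gamma$.

If $\Gamma\leq B$, then
$$0>N\cdot\Gamma\geq4p_a(\Gamma)-4-\Gamma^2+\beta_B(\Gamma)-\tfrac12t_\Gamma.$$
So $\Gamma$ is smooth and rational. If $\Gamma^2\leq-2$, this inequality forces $\Gamma\leq\Delta$ or $B=\Gamma+\Delta$. So $\Gamma^2=-1$, and either $\beta_B(\Gamma)\leq2$, or $\beta_B(\Gamma)=3$ and $t_\Gamma=1$. We contract $\Gamma$, and in the second case also the twig it carries.

In all cases (i) and (ii) are preserved, and the old $M$ is the pullback of the new one plus an effective exceptional divisor. So $h^0(M)$ is unchanged and $\chi(M)$ does not decrease. Since $h^2(M)=0$, (iii) is preserved too. The process terminates because $\rho$ drops.
\end{proof}

Call a maximal $(-2)$-twig of $B$ \emph{marked} if it contains the center of some $E_i$.

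\begin{lemma}\label{lem:twigs}
A plane component of $B$ carries no $(-2)$-twig. Any other component carries at most one unmarked $(-2)$-twig.
\end{lemma}

\begin{proof}
Let $y$ be a point on a twig. It is a smooth point of $B$ or a node disconnecting $B$. A curve over $y$ not contained in $D_0$ would meet $D_0$ twice, which is impossible because $D_0$ is connected. So all curves on $X_0$ over $y$ lie in $D_0$. If there are any, one of them is a $(-1)$-curve whose contraction keeps $D_0$ snc. By the minimality of $\pi$ it is a plane component. Hence an unmarked twig lifts isomorphically to a $(-2)$-twig of $D_0$ consisting of $\pi$-exceptional curves.

Two such twigs cannot be carried by one $\pi$-exceptional curve. Indeed, in the course of $\pi$ this curve would be contracted before them, producing two intersecting exceptional $(-1)$-curves.

Suppose a plane component $\Gamma$ carries a $(-2)$-twig $T$. The preimage of $T$ is a negative definite connected component of $D_0-\Gamma$. If $T$ is marked, this preimage contains the big divisor $\pi^*\bar E_i$ for some $i$. If not, it is a connected component of the exceptional divisor of $\pi$ with no $(-1)$-curve. Both are impossible.
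\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite{KP} and Section \ref{sec:reduction}, it remains to derive a contradiction from the assumptions of this section.

By \ref{lem:minimal}, no component of $E'$ is contracted on $Y$. None of them lies in $\Delta$. Indeed, by \ref{lem:twigs} the part of $E'$ contained in $\Delta$ is disjoint from the rest, so by \ref{lem:known}(i) it could be dropped, contrary to \ref{lem:minimal}. Thus $E'$ is disjoint from $\Delta$. Put
$$Z=2K+E',\qquad Q=B-E',\qquad \varepsilon=M\cdot E'=N\cdot E'\geq0,\qquad c=M\cdot Q.$$
We have $Z\cdot\Gamma=0$ for $\Gamma\leq\Delta$, and $M\cdot(K+B)=2p-2$ by \ref{lem:mmp}(iii). Hence
\begin{equation}\label{eq:basic}
0\leq N\cdot Z=M\cdot Z=4p-4-2c-\varepsilon.
\end{equation}
Now $c=\sum(M\cdot\Gamma-t_\Gamma)$, summed over $\Gamma\leq Q-\Delta$. Since $N$ is nef, $M\cdot\Gamma\geq0$, and $M\cdot\Gamma\geq1$ if $t_\Gamma>0$. By \ref{lem:twigs}, $-c$ is at most the number of marked twigs. So
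\begin{equation}\label{eq:marked}
c\geq\#E'-r.
\end{equation}
If $p=0$ then $\#E'\geq3$ by \ref{lem:minimal}, so $c\geq-1$, which contradicts \eqref{eq:basic}. Hence $p=1$ and $r=2$ by \ref{prop:bound}. We take $Z$ effective, with no component in common with $E'$.

\setcounter{claim}{0}
\begin{claim}\label{cl:noCstar}
$U$ contains no closed curve isomorphic to $\C^*$. So $Y\setminus B=U$, $\#B=\rho+1$ and $b_1(B)=1$.
\end{claim}

\begin{proof}
Adding the closure of such a curve to $\bar E$, we get a curve satisfying \eqref{eq:standing}, with $r=3$ and $p\geq1$. It is special by \ref{prop:bound}, and hence so is $\bar E$.
\end{proof}

\begin{claim}
$E'$ is irreducible, $c=-1$ and $\varepsilon=Z\cdot E'+Q\cdot E'\leq2$.
\end{claim}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:marked} it suffices to exclude $c\geq0$. In that case $\varepsilon=0$, so $Q\cdot E'=0$ and $B=E'$. Then $Y=\PP^2$, and $B$ is a sextic with two rational components, at most double points and $b_1(B)=1$. Its total $\delta$-invariant is $11$, so its total Milnor number is $20$. The minimal resolution of the double plane branched along $B$ is then a K3 surface of Picard rank at least $21$, which is impossible.
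\end{proof}

\begin{claim}
$Q$ is a tree of smooth rational curves.
\end{claim}

\begin{proof}
Let $E_2=E-E'$. The image of $\pi^*\bar E_2$ on $Y$ is a connected curve in $Q$. Suppose $Q$ has another connected component. It contracts to a smooth point of $\PP^2$, so it contains a $(-1)$-curve $\Gamma$ with $\beta_Q(\Gamma)\leq2$. Since $N\cdot\Gamma\geq0$, we have $\beta_B(\Gamma)\geq3$. Hence $Q\cdot E'=2$ and $\Gamma\cdot E'=1$. Then $Z\cdot\Gamma<0$, so $\Gamma\leq Z$ and $Z\cdot E'\geq1$. This gives $\varepsilon\geq3$; a contradiction.

So $Q$ is connected. Finally,
$$1\geq\chi(Z)=\chi(M)-\chi(M|_Q)=1+p_a(Q),$$
so $p_a(Q)=0$.
\end{proof}

From $(K+Q)\cdot Q=-2$, $M\cdot Q=-1$ and \eqref{eq:basic} we compute
\begin{gather*}
K\cdot Q=1-Q\cdot E',\qquad Z\cdot Q=2-Q\cdot E',\qquad Z^2=K\cdot Z=-Z\cdot E',\\
N\cdot Z=2-\varepsilon,\qquad N\cdot K=1-\varepsilon.
\end{gather*}
By the Hodge index theorem:
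\begin{equation}\label{eq:hodge}
\text{if $\varepsilon=2$ and $N\cdot L=K\cdot L=L^2=0$, then $L\equiv0$.}
\end{equation}

\begin{claim}
$Q\cdot E'=2$ and $2K+E'\sim0$.
\end{claim}

\begin{proof}
By \eqref{eq:hodge} it suffices to exclude $Q\cdot E'=1$. In that case $K\cdot Q=0$ and $Z\cdot Q=1$. Also $p_a(E')\geq1$, because $b_1(B)=1$.

Suppose $Z\cdot E'=0$. Then $Z^2=0$ and $(E')^2=4p_a(E')-4\geq0$. So $Z$, and hence $K$, is proportional to $E'$. Intersecting with $Q$ we get $K\equiv0$, which is false.

So $Z\cdot E'=1$, $\varepsilon=2$ and $Z^2=-1$. Take a curve $\Gamma\leq Z$ with $Z\cdot\Gamma<0$. It is a $(-1)$-curve with $\Gamma\cdot E'\leq1$ and $N\cdot\Gamma=0$. Since $M-Q-\Gamma\geq0$, we have $Q\cdot\Gamma=\chi(Q+\Gamma)\leq1$. So $B\cdot\Gamma\leq2$, and $\Gamma\leq Q$ by Claim \ref{cl:noCstar} and \ref{lem:known}(ii). Now $\beta_B(\Gamma)\geq3$ gives $\Gamma\cdot E'=1$ and $\beta_Q(\Gamma)=2$. By \eqref{eq:hodge}, $Z\equiv\Gamma$. A neighbor $\Gamma'$ of $\Gamma$ in $Q$ is disjoint from $E'$, so $1=Z\cdot\Gamma'=2K\cdot\Gamma'$; a contradiction.
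\end{proof}

It follows that $Q=S+\Theta$, where $S$ is a $(-1)$-curve with $S\cdot E'=2$, and $\Theta$ consists of $(-2)$-curves disjoint from $E'$. The only relation between the components of $B$ is the divisor of a unit, and it involves $E'$. So the $\rho-1=9-K^2$ components of $\Theta$ form a basis of $K^\perp$. Let $W$ be the K3 surface which resolves the double cover of $Y$ branched along $E'$. The preimage of $\Theta$ in $W$ consists of two disjoint copies $\Theta_1$, $\Theta_2$.

If $K^2<0$, then each $\Theta_j$ supports a divisor of positive square. This contradicts the Hodge index theorem.

If $K^2=0$, then $B-S$ is negative semidefinite. The component $S$ is not plane. Indeed, otherwise $Y\to\PP^2$ would be a morphism with exceptional divisor $\Theta\neq0$, which contains no $(-1)$-curve. So \ref{lem:pencil} applies. The fibration has genus one, since $-2K\sim E'$ is vertical. Thus $\bar E$ is special; a contradiction.

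So $K^2>0$. We have $p_a(E')=K^2+1$, so the total Milnor number of $E'$ is $2K^2+2-b_1(E')$. Together with $\Theta_1+\Theta_2$, the exceptional curves over the singular points of $E'$ give a negative definite configuration of $20-b_1(E')$ curves on $W$. Since $\rho(W)\leq20$ and $b_1(B)=1$, we get $b_1(E')=1$, and these curves span $\NS_\Q(W)$ together with the pullback of $K$. Moreover, $S$ meets $E'$ in one point. This point is smooth on $E'$, by \ref{lem:mmp}(i). So $S$ splits in $W$ as $S_1+S_2$ with $S_1\cdot S_2=1$. Since $Q$ is a tree, we can choose the copies $\Theta_j$ so that $S_1$ misses $\Theta_2$ and $S_2$ misses $\Theta_1$.

Add to $S$ the $\Q$-divisor supported on $\Theta$ which makes it orthogonal to all components of $\Theta$, and call the sum $\bar S$. Its pullback is $\bar S_1+\bar S_2$, where $\bar S_j$ is supported on $S_j+\Theta_j$. The class $\bar S_1-\bar S_2$ is orthogonal to all the above generators, so it is zero. Hence $\bar S_1^2=\bar S_2^2=\bar S_1\cdot\bar S_2=1$, and $\bar S^2=2$. The Hodge index theorem gives $2K^2\leq(K\cdot\bar S)^2=1$; a contradiction.

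This proves the dichotomy. By Example \ref{ex}, each of the three cases occurs and is not contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) is immediate. For (b), the union of the closure of the curve and the line at infinity has $r=2$ and $e\geq2$. Suppose it is not contractible. We have shown that it is then special, and by \ref{prop:special} the pencil has a double member. So the pencil has even degree, and the member supported on the line is a square as well. Then the general member is reducible; a contradiction.
\end{proof}

\begin{thebibliography}{KM}

\bibitem[Be]{Be} A. Beauville, \emph{Complex manifolds with split tangent bundle}, in: Complex analysis and algebraic geometry, de Gruyter, 2000.

\bibitem[CC]{CC} A. Calabri, C. Ciliberto, \emph{Contractible curves on a rational surface}, Contemp. Math. \textbf{712} (2018).

\bibitem[CD]{CD} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Progress in Mathematics 76, Birkh\"auser, 1989.

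\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[EV]{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fu]{Fu} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo \textbf{29} (1982).

\bibitem[Ii]{Ii} S. Iitaka, \emph{Classification of reducible plane curves}, in: Algebraic geometry and commutative algebra I, Kinokuniya, 1988.

\bibitem[JS]{JS} A. J. de Jong, J. H. M. Steenbrink, \emph{Proof of a conjecture of W. Veys}, Indag. Math. \textbf{6} (1995).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981).

\bibitem[KT]{KT} H. Kojima, T. Takahashi, \emph{Reducible curves on rational surfaces}, Tokyo J. Math. \textbf{29} (2006).

\bibitem[KP]{KP} M. Koras, K. Palka, \emph{The Coolidge-Nagata conjecture}, Duke Math. J. \textbf{166} (2017), arXiv:1502.07149.

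\bibitem[KM]{KM} N. Mohan Kumar, M. P. Murthy, \emph{Curves with negative self-intersection on rational surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83).

\bibitem[MP]{MP} R. Miranda, U. Persson, \emph{On extremal rational elliptic surfaces}, Math. Z. \textbf{193} (1986).

\bibitem[Mi]{Mi} M. Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

\bibitem[P1]{P1} K. Palka, \emph{Exceptional singular $\Q$-homology planes}, Ann. Inst. Fourier \textbf{61} (2011), arXiv:0909.0772.

\bibitem[P2]{P2} K. Palka, \emph{The Coolidge-Nagata conjecture, part I}, Adv. Math. \textbf{267} (2014), arXiv:1405.5917.

\bibitem[P3]{P3} K. Palka, \emph{Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture}, J. Reine Angew. Math. \textbf{747} (2019), arXiv:1405.5346.

\bibitem[Su]{Su} M. Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

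\bibitem[Za]{Za} M. Zaidenberg, \emph{Isotrivial families of curves on affine surfaces and characterization of the affine plane}, Math. USSR-Izv. \textbf{30} (1988).

\end{thebibliography}

\end{document}
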